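\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Harish-Chandra transform and infinitesimal freeness:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bufetov and Zografos showed that two terms of the asymptotics of the
Harish-Chandra transform of a random matrix determine the $1/N$ correction to
its averaged empirical measure. We give a short proof of this theorem. Once the
transform is written in power sums, the generating function of the moments is a
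single contour integral, and it remains to apply Taylor's formula to the
integrand. The same computation proves, under the original assumptions, their
theorems on other growth regimes, on Schur generating functions, and on
corrections of second and higher order.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Overview}

Consider a sequence of random Hermitian matrices $A=A(N)$ of size $N$, with
eigenvalues $\lambda_1,\dots,\lambda_N$. The \emph{Harish-Chandra transform} of
$A$ is the symmetric function
\[
 f_N(x):=\E\,[HC(x;\lambda)],\qquad
 HC(x;\lambda):=\int_{U(N)}
 \exp\Tr\big(AU\operatorname{diag}(x_1,\dots,x_N)U^*\big)\,dU,
\]
where $dU$ is the Haar probability measure. We are interested in what $f_N$
says about the statistics
\[
 X_k:=\sum_{i=1}^N\Big(\frac{\lambda_i}{N}\Big)^k,\qquad k\ge1 .
\]
By \cite{BG}, if $\frac1N\log f_N(x_1,\dots,x_r,0^{N-r})$ tends to
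$\sum_i\Psi(x_i)$ for each $r$, then the $X_k/N$ tend to the moments of a
measure with $R$-transform $\Psi'$. Bufetov and Zografos \cite{BZ} found the
corrections to this Law of Large Numbers, and also treated other rates of growth
of $\log f_N$. We reprove their results from one formula:

\begin{itemize}
\item in Theorem \ref{th:key} we express $\E X_k/N$ as a residue, with an error
governed by the error in the approximation of $\frac1N\log f_N$;
\item in Section \ref{sec:inf} we deduce the $1/N$ correction,
\cite[Theorem 2]{BZ}, which is our main goal;
\item in Theorems \ref{th:scal}--\ref{th:high} we obtain the other four theorems
of the introduction of \cite{BZ}, namely \cite[Theorems 1, 3, 4, 5]{BZ}.
\end{itemize}

Section \ref{sec:prelim} fixes the conventions. The proof of the main theorem is
complete in Section \ref{sec:inf}. The only outside results it uses are the
Harish-Chandra--Itzykson--Zuber formula and the fact that power sums freely
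generate the symmetric polynomials.

\subsection*{Random matrices: the first correction}

\begin{theorem}[{\cite[Theorem 2]{BZ}}]\label{th:main}
Suppose that for each fixed $r$, uniformly in a complex neighborhood of $0^r$,
\begin{equation}\label{eq:hyp}
 \log f_N(x_1,\dots,x_r,0^{N-r})-N\sum_{i=1}^r\Psi(x_i)
 \longrightarrow\sum_{i=1}^r\Phi(x_i),\qquad N\to\infty .
\end{equation}
Then $\frac1N\E X_k=\mu_k+\frac1N\mu_k'+o(\frac1N)$ for every $k\ge1$, where
\begin{align}
 \mu_k&=\sum_{m=0}^{k-1}\frac{k!}{m!\,(m+1)!\,(k-m)!}
   \big((\Psi')^{k-m}\big)^{(m)}(0),\label{eq:mu}\\
 \mu_k'&=\sum_{m=0}^{k-1}\frac{k!}{m!\,(m+1)!\,(k-m-1)!}
   \big((\Psi')^{k-m-1}\Phi'\big)^{(m)}(0).\label{eq:mu1}
\end{align}
\end{theorem}

In \cite{BG} and \cite{BZ} one applies a differential operator of order $k$ to
$f_N$. The result is expanded by the Leibniz and chain rules, symmetrized to
remove the poles at $x_i=x_j$, and sorted by powers of $N$. For Theorem
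\ref{th:main} one must also check that two families of terms of order $1/N$
cancel.

We sum these operators over $k$, which gives a shift by $t/N$ in one variable.
In power sum coordinates the shifted function is a sum of residues of one
integrand, so no symmetrization is needed. The shift changes each power sum by
$O(1/N)$, and this disposes of the error in \eqref{eq:hyp} in one line. The
cancellation becomes the fact that a central difference quotient has no error of
first order.

\subsection*{Other regimes and higher orders}

Applying the shift twice bounds the variance of $X_k$. This gives the Law of
Large Numbers when $\log f_N$ grows like $N^\theta$, for any $\theta\ge0$
(Section \ref{sec:scal}). A multiplicative shift handles Schur generating
functions (Section \ref{sec:schur}). The corrections of second and higher order
are read off from Theorem \ref{th:key} (Section \ref{sec:high}). For expansions
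to order $n$ in $N^{-\varepsilon}$, the condition $n\varepsilon<1$ of \cite{BZ}
is relaxed to $n\varepsilon<2$, which is optimal.

\subsection*{Related work}

The tools we combine are known. The operators $\D_k$ below, and their use for
computing moments, come from \cite{BG,BZ}. Contour integrals for
$\E\Tr e^{tA}$ in Gaussian models are due to Br\'ezin and Hikami, see \cite{BH}.
Writing a difference operator as a sum of residues is a basic device of Borodin
and Corwin \cite[Section 2.2.3]{BC}. Our Lemma \ref{lem:res} is an additive
version of the power sum (free field) form of the first Macdonald operator, see
\cite{AMOS,Ko}. Power sum coordinates were used for Laws of Large Numbers in
\cite{Hu,CX,Y}, with Jack or Dunkl operators.

Moments can also be related to the coefficients of $f_N$ through Weingarten
calculus and sums over permutations graded by genus \cite{CMSS,LZ}. Formulas for
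all genera, which include the infinitesimal moment-cumulant relation, were
derived in \cite{BCGLS} from Hurwitz numbers and Fock space methods; see
\cite{Ho} for their Laplace transform. The central difference that we use is
familiar from those formulas. Our contribution is a direct path from
\eqref{eq:hyp} to \eqref{eq:mu1} which needs none of this theory and no
enumeration.

\section{Preliminaries}\label{sec:prelim}

We write $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $e_i$ for the $i$-th basis vector.
Contours are positively oriented, $\oint$ includes the factor
$\frac1{2\pi\mathrm i}$, and $\Res$ without a subscript is the residue at $0$.

An assumption such as \eqref{eq:hyp} presupposes that, for large $N$, the
expectation converges in the given neighborhood, and $\log$ is the analytic
branch vanishing at the origin. The limit functions $\Psi,\Phi,\dots$ are then
analytic and vanish at $0$.

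Such an assumption also lets us differentiate under the expectation. Indeed,
$f_N(x_1,0^{N-1})=\E e^{x_1B_{11}}$ with $B=U^*AU$, and $\langle Bv,v\rangle$ has
the law of $B_{11}$ for each unit vector $v$. By polarization, every entry of
$B$, and hence $\|A\|$, has a finite exponential moment. Since
$|HC(x;\lambda)|\le\exp(\|A\|\sum_i|x_i|)$, the expectation defining $f_N$
converges uniformly near $0^N$.

For a symmetric function $f$, analytic near $0^N$, put
\[
 \D_kf:=\Delta^{-1}\sum_{i=1}^N\partial_i^k(\Delta f).
\]
The sum is antisymmetric, so $\D_kf$ is again symmetric and analytic. The
Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ} states that
$HC(x;\lambda)=\prod_{j=1}^{N-1}j!\cdot
\det[e^{x_i\lambda_j}]/(\Delta(x)\Delta(\lambda))$. It shows that $\D_k$
multiplies $HC(\,\cdot\,;\lambda)$ by $\sum_i\lambda_i^k$, first for distinct
$\lambda_i$ and then, by continuity, for all $\lambda$. Therefore
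\begin{equation}\label{eq:mom}
 \E X_k=N^{-k}\,\D_kf_N(0),\qquad \E X_k^2=N^{-2k}\,\D_k^2f_N(0).
\end{equation}
As $\D_k$ lowers degrees by $k$, the right-hand sides involve only the Taylor
terms of $f_N$ of degrees $k$ and $2k$, respectively. By Taylor's formula, for
small $\tau$,
\begin{equation}\label{eq:T}
 \T_\tau f(x):=\sum_{k\ge0}\frac{\tau^k}{k!}\,\D_kf(x)
 =\sum_{i=1}^N f(x+\tau e_i)\prod_{j\ne i}\frac{x_i+\tau-x_j}{x_i-x_j}.
\end{equation}

Finally, for $\Psi$ and $\phi$ analytic at $0$, the binomial theorem gives
\begin{equation}\label{eq:binom}
 \Res\Big[\Big(\frac1z+\Psi'\Big)^n\phi\Big]
 =\sum_{m=0}^{n-1}\frac{n!}{m!\,(m+1)!\,(n-m-1)!}
 \big((\Psi')^{n-m-1}\phi\big)^{(m)}(0).
\end{equation}

\section{A residue formula for moments}\label{sec:key}

Fix an integer $d\ge1$ and a real $\rho>0$. Let $\Psi_N$ be analytic in the disc
$|z|<3\rho$, with $\Psi_N(0)=0$. We assume that, for all arguments in this disc,
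\begin{equation}\label{eq:A}
 |\Psi_N|\le\sigma_N=O(1),\qquad
 \Big|\frac1N\log f_N(x_1,\dots,x_d,0^{N-d})-\sum_{i=1}^d\Psi_N(x_i)\Big|
 \le\eta_N\to0 .
\end{equation}
Below $N$ is large, and implied constants do not depend on $N$. We write
\[
 p(x):=\Big(\sum_i x_i,\ \sum_i x_i^2,\ \dots,\ \sum_i x_i^d\Big),\qquad
 \delta_\tau h(z):=h(z+\tau)-h(z).
\]
In particular, $p(z)=(z,z^2,\dots,z^d)$ for a single variable $z$.

\begin{lemma}\label{lem:pow}
There is a polynomial $R_N$ in $d$ variables, of degree at most $d$, with
$R_N(0)=0$ and with coefficients $O(\eta_N)$, such that
\[
 g_N(x):=\exp N\Big(\sum_{j=1}^N\Psi_N(x_j)+R_N(p(x))\Big)
\]
has the same Taylor terms as $f_N$ up to degree $d$.
\end{lemma}

\begin{proof}
The Taylor polynomial of degree $d$ of
$\frac1N\log f_N(x)-\sum_{j=1}^N\Psi_N(x_j)$ is symmetric and has no constant
term. Write it as $R_N(p(x))$, and set $x_{d+1}=\dots=x_N=0$. The first $d$
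power sums of $d$ variables are algebraically independent. Hence the
coefficients of $R_N$ are fixed linear combinations of the Taylor coefficients
in $x_1,\dots,x_d$, which are $O(\eta_N)$ by \eqref{eq:A} and Cauchy's estimates.
\end{proof}

\begin{lemma}\label{lem:res}
Let $|\tau|<\rho$, let $\gamma$ be one of the circles $|z|=\rho$, $|z|=2\rho$,
and let $x_1,\dots,x_N$ lie inside $\gamma$. Then
\begin{equation}\label{eq:res}
 \tau\,\T_\tau g_N(x)=\oint_\gamma\,\prod_{j=1}^N\Big(1+\frac{\tau}{z-x_j}\Big)
 G_N(x;z,\tau)\,dz,
\end{equation}
where
$G_N(x;z,\tau):=\exp N\big(\sum_j\Psi_N(x_j)+\delta_\tau\Psi_N(z)
+R_N(p(x)+\delta_\tau p(z))\big)$.
\end{lemma}

\begin{proof}
Moving $x_i$ to $x_i+\tau$ adds $\delta_\tau p(x_i)$ to $p(x)$, so
$g_N(x+\tau e_i)=G_N(x;x_i,\tau)$. The function $G_N$ is analytic in $z$ on and
inside $\gamma$. For distinct $x_j$, the residue at $z=x_i$ is therefore $\tau$
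times the $i$-th summand of \eqref{eq:T}. Both sides of \eqref{eq:res} are
continuous in $x$.
\end{proof}

\begin{theorem}\label{th:key}
Assume \eqref{eq:A} and put $W_N(z):=\frac1z+\Psi_N'(z)$. For $1\le k\le d$,
\begin{equation}\label{eq:key}
 \frac1N\E X_k=\Res\Big[\frac{W_N^{k+1}}{k+1}
 +\frac{k(k-1)}{24N^2}\,W_N^{k-2}W_N''\Big]+O(\eta_N+N^{-4}),
\end{equation}
where the second term in the brackets is absent for $k=1$.
\end{theorem}

\begin{proof}
Let $\tau=t/N$. By \eqref{eq:mom}, \eqref{eq:T} and Lemma \ref{lem:pow}, the
number $\frac1{k!\,N}\E X_k$ is the coefficient of $t^{k+1}$ in
$\tau\T_\tau g_N(0)$. Lemma \ref{lem:res} gives
\[
 \tau\,\T_\tau g_N(0)=\oint_{|z|=\rho}\Big(1+\frac\tau z\Big)^N
 e^{N\delta_\tau\Psi_N(z)}\;e^{NR_N(\delta_\tau p(z))}\,dz .
\]
The following estimates are uniform in $|t|\le1$ and $|z|=\rho$. We have
$\delta_\tau p(z)=O(1/N)$ and $R_N(0)=0$, so the last factor is $1+O(\eta_N)$.
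The product of the other two factors is
$\exp\big(N\int_0^\tau W_N(z+v)\,dv\big)$, which is bounded. Thus we may drop the
last factor at the cost of $O(\eta_N)$.

The remaining integrand is analytic in $0<|z|<2\rho$, so we may replace $z$ by
$z-\tau/2$ and keep the contour. The exponent becomes
\[
 N\int_{-\tau/2}^{\tau/2}W_N(z+v)\,dv
 =tW_N(z)+\frac{t^3}{24N^2}W_N''(z)+O(N^{-4}).
\]
Consequently,
\[
 \tau\,\T_\tau g_N(0)=\oint_{|z|=\rho}e^{tW_N}
 \Big(1+\frac{t^3W_N''}{24N^2}\Big)dz+O(\eta_N+N^{-4}).
\]
By Cauchy's estimate on $|t|=1$, the coefficients of $t^{k+1}$ agree with the
same error. This is \eqref{eq:key}.
\end{proof}

\section{Infinitesimal freeness}\label{sec:inf}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:hyp}, condition \eqref{eq:A} holds with $d=k$, a small $\rho$,
$\Psi_N=\Psi+\Phi/N$ and $\eta_N=o(1/N)$. With $W:=\frac1z+\Psi'$, Theorem
\ref{th:key} gives
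\[
 \frac1N\E X_k=\Res\frac{(W+\Phi'/N)^{k+1}}{k+1}+o\Big(\frac1N\Big)
 =\Res\frac{W^{k+1}}{k+1}+\frac1N\Res\big[W^k\Phi'\big]+o\Big(\frac1N\Big).
\]
By \eqref{eq:binom}, the last two residues are $\mu_k$ and $\mu_k'$.
\end{proof}

\begin{remark}\label{rem:cum}
The link with free cumulants is also immediate. By Kreweras \cite{Kr}, the number
of non-crossing partitions of $\{1,\dots,k\}$ with $r_n$ blocks of size $n$, for
each $n$, is $k!/\big((k+1-\sum r_n)!\prod r_n!\big)$. By the multinomial theorem
this means that
\begin{equation}\label{eq:nc}
 \frac1{k+1}\Res\Big(\frac1z+\sum_{n\ge1}c_nz^{n-1}\Big)^{k+1}
 =\sum_{\pi\in \mathrm{NC}(k)}\ \prod_{V\in\pi}c_{|V|}.
\end{equation}
Take $c_n=(\Psi+s\Phi)^{(n)}(0)/(n-1)!$ and differentiate at $s=0$. This shows, as
in \cite{BZ}, that the numbers $\Phi^{(n)}(0)/(n-1)!$ are the infinitesimal free
cumulants in the sense of \cite{FN}.
\end{remark}

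\section{Other scalings}\label{sec:scal}

For convergence in probability we need a bound on the variance.

\begin{proposition}\label{prop:var}
If \eqref{eq:A} holds with $d=2k$, then $\Var X_k=O(N\eta_N+\sigma_N)$.
\end{proposition}

\begin{proof}
Let $\tau=t/N$ and $\tau'=s/N$, with $|t|,|s|\le1$. By \eqref{eq:mom} and Lemma
\ref{lem:pow}, the number $\Var X_k/k!^2$ is the coefficient of $t^{k+1}s^{k+1}$
in
\[
 C:=ts\,\big(\T_\tau\T_{\tau'}g_N(0)-\T_\tau g_N(0)\,\T_{\tau'}g_N(0)\big).
\]
Write $\T_{\tau'}g_N(x)$ by \eqref{eq:res} as an integral over $|w|=2\rho$. Moving
$x_i$ to $x_i+\tau$ in the integrand adds $\delta_\tau\Psi_N(x_i)$ to
$\sum_j\Psi_N(x_j)$, adds $\delta_\tau p(x_i)$ to $p(x)$, and multiplies the
product over $j$ by $K(x_i,w)$, where
\[
 K(z,w):=\frac{1+\tau'/(w-z-\tau)}{1+\tau'/(w-z)}
 =1+\frac{\tau\tau'}{(w-z-\tau)(w-z+\tau')}.
\]
The new integrand is thus the value at $z=x_i$ of a function which is analytic in
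$|z|\le\rho$ and is the same for all $i$. So the residue computation of Lemma
\ref{lem:res} applies once more. At $x=0$ it gives
\[
 C=N^2\oint_{|z|=\rho}\oint_{|w|=2\rho}
 \Big(1+\frac\tau z\Big)^N\Big(1+\frac{\tau'}w\Big)^N
 \,G\,\big(Ke^{Q}-1\big)\,dw\,dz,
\]
where $G=G_N(0;z,\tau)\,G_N(0;w,\tau')$ and
\[
 Q=N\big(R_N(a+b)-R_N(a)-R_N(b)\big),\qquad
 a=\delta_\tau p(z),\quad b=\delta_{\tau'}p(w).
\]
Each monomial of $Q$ contains a coordinate of $a$ and a coordinate of $b$, so
$Q=O(\eta_N/N)$. Moreover, $G=1+O(\sigma_N+\eta_N)$ and $K-1=O(N^{-2})$. Hence
\[
 G\,(Ke^Q-1)=(K-1)+O(\eta_N/N+\sigma_N/N^2).
\]
The term $K-1$ contributes zero, because $(1+\tau'/w)^N(K-1)$ is analytic in
$|w|\ge2\rho$ and is $O(w^{-2})$ at infinity. Thus $C=O(N\eta_N+\sigma_N)$, and
Cauchy's estimates finish the proof.
\end{proof}

The case $0<\theta<1$ of the next theorem is \cite[Theorem 1]{BZ}. The other
cases are in \cite[Sections 3 and 4]{BZ}; the cases $\theta=0$ and $\theta=1$
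originate in \cite{OV} and \cite{BG}.

\begin{theorem}\label{th:scal}
Let $\theta\ge0$. Suppose that
$N^{-\theta}\log f_N(x_1,\dots,x_r,0^{N-r})\to\sum_{i=1}^r\Psi(x_i)$ for each
fixed $r$, uniformly in a complex neighborhood of $0^r$. Then for every $k\ge1$,
in probability,
\[
 \frac{X_k}{N^\theta}\to\frac{\Psi^{(k)}(0)}{(k-1)!}\ \ (\theta<1),\qquad
 \frac{X_k}{N}\to\mu_k\ \ (\theta=1),\qquad
 \frac1N\sum_{i=1}^N\Big(\frac{\lambda_i}{N^\theta}\Big)^k\to\Psi'(0)^k
 \ \ (\theta>1).
\]
\end{theorem}

\begin{proof}
Let $\theta\le1$. Then \eqref{eq:A} holds with $d=2k$,
$\Psi_N=N^{\theta-1}\Psi$, $\sigma_N=O(N^{\theta-1})$ and
$\eta_N=o(N^{\theta-1})$. Proposition \ref{prop:var} gives
$\Var(N^{-\theta}X_k)=o(N^{-\theta})$, and Theorem \ref{th:key} gives
\[
 N^{-\theta}\,\E X_k=\frac{N^{1-\theta}}{k+1}
 \Res\Big(\frac1z+N^{\theta-1}\Psi'\Big)^{k+1}+o(1).
\]
For $\theta=1$ the first term is $\mu_k$. For $\theta<1$ it tends to
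$\Res[z^{-k}\Psi']=\Psi^{(k)}(0)/(k-1)!$, since $\Res z^{-k-1}=0$. It remains to
use Chebyshev's inequality.

Let $\theta>1$, and put $h_N=N^{-\theta}\log f_N(\,\cdot\,,0^{N-r})$. The matrix
$N^{1-\theta}A$ has transform $f_N(N^{1-\theta}x)$. By Cauchy's estimates,
$N^{\theta-1}h_N(N^{1-\theta}x)\to\Psi'(0)\sum_ix_i$ uniformly near $0^r$. So this
matrix falls under the case $\theta=1$, with the linear function $\Psi'(0)x$ in
place of $\Psi$. For this function \eqref{eq:mu} equals $\Psi'(0)^k$.
\end{proof}

\section{Quantized infinitesimal freeness}\label{sec:schur}

Now let $\lambda_1\ge\dots\ge\lambda_N$ be random integers, and put
$\ell_i=\lambda_i+N-i$. Define the Schur function, the Schur generating function
and the statistics of interest by
\[
 \chi^\lambda(u):=\frac{\det[u_i^{\ell_j}]}{\Delta(u)},\qquad
 S_N(u):=\E\,\frac{\chi^\lambda(u)}{\chi^\lambda(1^N)},\qquad
 Y_k:=\sum_{i=1}^N\Big(\frac{\ell_i}N\Big)^k .
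\]

\begin{theorem}[{\cite[Theorem 3]{BZ}}]\label{th:schur}
Suppose that for each fixed $r$, uniformly in a complex neighborhood of $1^r$,
\[
 \log S_N(u_1,\dots,u_r,1^{N-r})-N\sum_{i=1}^r\Psi(u_i)
 \longrightarrow\sum_{i=1}^r\Phi(u_i).
\]
Then $\frac1N\E Y_k=\mathbf m_k+\frac1N\mathbf m_k'+o(\frac1N)$ for every
$k\ge1$, where
\begin{align*}
 \mathbf m_k&=\sum_{m=0}^{k}\frac{k!}{m!\,(m+1)!\,(k-m)!}
   \big(z^k(\Psi')^{k-m}\big)^{(m)}(1),\\
 \mathbf m_k'&=\sum_{m=0}^{k-1}\frac{k!}{m!\,(m+1)!\,(k-m-1)!}
   \Big(z^k\Big(\Phi'-\frac1{2z}\Big)(\Psi')^{k-m-1}\Big)^{(m)}(1).
\end{align*}
\end{theorem}

\begin{proof}
We first justify differentiation under the expectation. The Laurent polynomial
$\chi^\lambda$ has non-negative integer coefficients. Its exponents of $u_1$ lie
between $\lambda_N$ and $\lambda_1$, and both extremes occur. Also,
$\chi^\lambda(1^N)$ is a polynomial in $\lambda$. So the finiteness of
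$S_N(e^{\pm c},1^{N-1})$ gives an exponential moment of $\max_i|\lambda_i|$, and
the expectation defining $S_N$ converges uniformly near $1^N$.

The operator $\D^U_kf:=\Delta^{-1}\sum_i(u_i\partial_i)^k(\Delta f)$ multiplies
$\chi^\lambda$ by $\sum_i\ell_i^k$, and it lowers the order of vanishing at $1^N$
by at most $k$. Apply the proof of Lemma \ref{lem:pow} in the variables $u_i-1$,
with $d=k$, $\Psi_N=\Psi+\Phi/N$ and $\eta_N=o(1/N)$. We get
$\E Y_k=N^{-k}\D^U_kg_N(1^N)$, where
$g_N(u)=\exp N\big(\sum_j\Psi_N(u_j)+R_N(p(u-1^N))\big)$.

Let $\tau=t/N$, $|t|\le1$, and $q=e^\tau$. The analog of \eqref{eq:T} is
\[
 \T^U_\tau g_N(u):=\sum_{n\ge0}\frac{\tau^n}{n!}\D^U_ng_N(u)
 =\sum_{i=1}^N g_N(u_1,\dots,qu_i,\dots,u_N)
 \prod_{j\ne i}\frac{qu_i-u_j}{u_i-u_j}.
\]
The residue of $\frac1z\prod_j\frac{qz-u_j}{z-u_j}$ at $z=u_i$ is $q-1$ times the
product above. As in Lemma \ref{lem:res}, for small $\rho$ we obtain
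\[
 (q-1)\,\T^U_\tau g_N(1^N)=\oint_{|z-1|=\rho}\Big(\frac{qz-1}{z-1}\Big)^N
 e^{N(\Psi_N(qz)-\Psi_N(z))}\;e^{NR_N(p(qz-1)-p(z-1))}\,\frac{dz}z .
\]
The last exponential is $1+O(\eta_N)$. Drop it, and replace $z$ by
$e^{-\tau/2}z$. With $V_N(z):=\frac z{z-1}+z\Psi_N'(z)$, the product of the first
two factors becomes
\[
 \exp\Big(N\int_{-\tau/2}^{\tau/2}V_N(e^vz)\,dv\Big)=e^{tV_N(z)}+O(N^{-2}).
\]
Since $q-1=\tau e^{t/(2N)}(1+O(N^{-2}))$, it follows that, uniformly in $t$,
\[
 \tau\,\T^U_\tau g_N(1^N)=\oint_{|z-1|=\rho} e^{t(V_N(z)-1/(2N))}\,\frac{dz}z
 +o\Big(\frac1N\Big).
\]
Put $W=\frac1{z-1}+\Psi'$ and take the coefficient of $t^{k+1}$:
\begin{equation}\label{eq:schur}
 \frac1N\E Y_k=\frac1{k+1}\Res_{z=1}\Big[\frac1z
 \Big(zW+\frac1N\Big(z\Phi'-\frac12\Big)\Big)^{k+1}\Big]+o\Big(\frac1N\Big).
\end{equation}
The coefficients of $N^0$ and $N^{-1}$ here are the residues at $1$ of
$z^kW^{k+1}/(k+1)$ and $z^kW^k(\Phi'-\frac1{2z})$. By \eqref{eq:binom}, moved to
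the point $1$, they equal $\mathbf m_k$ and $\mathbf m_k'$.
\end{proof}

\begin{remark}
Substitute $z=e^y$ in \eqref{eq:schur} and compare with \eqref{eq:nc}. The free
cumulants and the infinitesimal free cumulants turn out to be the Taylor
coefficients of the derivatives of $\Psi(e^y)+\log\frac{e^y-1}y$ and
$\Phi(e^y)-\frac y2$, respectively. In \cite[Section 6]{BZ} this is obtained from
a second asymptotic analysis, applied to a deformed generating function.
\end{remark}

\section{Second and higher order infinitesimal freeness}\label{sec:high}

We return to random matrices. Both theorems below are special cases of
\eqref{eq:key}.

\begin{theorem}[{\cite[Theorem 4]{BZ}}]\label{th:second}
Suppose that for each fixed $r$, uniformly in a complex neighborhood of $0^r$,
\[
 \log f_N(x_1,\dots,x_r,0^{N-r})
 =\sum_{i=1}^r\Big(N\Psi(x_i)+\Phi(x_i)+\frac{T(x_i)}N\Big)+o\Big(\frac1N\Big).
\]
Then
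$\frac1N\E X_k=\mu_k+\frac1N\mu_k'+\frac1{N^2}(\mu_k''+\nu_k'')+o(N^{-2})$ for
every $k\ge1$, where
\begin{align*}
 \mu_k''&=\sum_{m=0}^{k-1}
 \frac{k!\,\big((\Psi')^{k-m-1}T'\big)^{(m)}(0)}{m!\,(m+1)!\,(k-m-1)!}
 +\frac12\sum_{m=0}^{k-2}
 \frac{k!\,\big((\Psi')^{k-m-2}(\Phi')^2\big)^{(m)}(0)}{m!\,(m+1)!\,(k-m-2)!},\\
 \nu_k''&=\frac1{24}\sum_{m=0}^{k-3}
 \frac{k!\,\big((\Psi')^{k-m-3}\Psi'''\big)^{(m)}(0)}{m!\,(m+1)!\,(k-m-3)!}
 +\frac1{12}\sum_{m=0}^{k-3}
 \frac{k!\,\big((\Psi')^{k-m-3}\Psi'''\big)^{(m)}(0)}{m!\,(m+2)!\,(k-m-3)!}\\
 &\qquad+\frac1{12}\sum_{m=0}^{k-4}
 \frac{k!\,\big((\Psi')^{k-m-4}(\Psi'')^2\big)^{(m)}(0)}{m!\,(m+2)!\,(k-m-4)!}.
\end{align*}
\end{theorem}

\begin{proof}
Use Theorem \ref{th:key} with $\Psi_N=\Psi+\Phi/N+T/N^2$ and $\eta_N=o(N^{-2})$.
With $W=\frac1z+\Psi'$, the coefficient of $N^{-2}$ in \eqref{eq:key} is
\[
 \Res\Big[W^kT'+\frac k2\,W^{k-1}(\Phi')^2\Big]
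 +\frac{k(k-1)}{24}\Res\Big[W^{k-2}\Big(\Psi'''+\frac2{z^3}\Big)\Big].
\]
By \eqref{eq:binom}, the first residue is $\mu_k''$, and the term with $\Psi'''$
is the first sum in $\nu_k''$. By the binomial theorem, the term with $2/z^3$ is
\[
 \frac1{12}\sum_{m=0}^{k-2}
 \frac{k!\,\big((\Psi')^{k-m-2}\big)^{(m+2)}(0)}{m!\,(m+2)!\,(k-m-2)!}.
\]
The identity
$((\Psi')^a)''=a(\Psi')^{a-1}\Psi'''+a(a-1)(\Psi')^{a-2}(\Psi'')^2$, with
$a=k-m-2$, turns this into the other two sums.
\end{proof}

The next statement is \cite[Theorem 5]{BZ}, where it is assumed that
$n\varepsilon<1$.

\begin{theorem}\label{th:high}
Let $n\ge0$ be an integer, and let $\varepsilon>0$ satisfy $n\varepsilon<2$.
Suppose that for each fixed $r$, uniformly in a complex neighborhood of $0^r$,
\[
 \frac1N\log f_N(x_1,\dots,x_r,0^{N-r})
 =\sum_{j=0}^nN^{-j\varepsilon}\sum_{i=1}^r\Psi_j(x_i)+o(N^{-n\varepsilon}).
\]
Then
$\frac1N\E X_k=\sum_{j=0}^nN^{-j\varepsilon}\mu_k^{(j)}+o(N^{-n\varepsilon})$ for
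every $k\ge1$, where, with $|b|=b_1+\dots+b_j$,
\[
 \mu_k^{(j)}=\sum_{b_1+2b_2+\dots+jb_j=j}\ \sum_{m=0}^{k-|b|}
 \frac{k!\,\big((\Psi_0')^{k-m-|b|}(\Psi_1')^{b_1}\cdots(\Psi_j')^{b_j}\big)^{(m)}(0)}
 {m!\,(m+1)!\,(k-m-|b|)!\,b_1!\cdots b_j!}.
\]
\end{theorem}

\begin{proof}
Put $s=N^{-\varepsilon}$, and use Theorem \ref{th:key} with
$\Psi_N=\sum_{j=0}^ns^j\Psi_j$ and $\eta_N=o(s^n)$. Since $N^{-2}=o(s^n)$, we get
\[
 \frac1N\E X_k=\frac1{k+1}
 \Res\Big(\frac1z+\Psi_0'+s\Psi_1'+\dots+s^n\Psi_n'\Big)^{k+1}+o(s^n).
\]
The residue is a polynomial in $s$. By the multinomial theorem, the coefficient
of $s^j$ in the first term, for $j\le n$, is
\[
 \sum_{\substack{b_1+2b_2+\dots+jb_j=j\\ |b|\le k+1}}
 \frac{k!}{(k+1-|b|)!\,b_1!\cdots b_j!}
 \Res\Big[\Big(\frac1z+\Psi_0'\Big)^{k+1-|b|}
 (\Psi_1')^{b_1}\cdots(\Psi_j')^{b_j}\Big].
\]
This is $\mu_k^{(j)}$ by \eqref{eq:binom}.
\end{proof}

\begin{remark}
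Put $c_m=\sum_js^j\Psi_j^{(m)}(0)/(m-1)!$ in \eqref{eq:nc} and compare powers of
$s$. This gives the expression of $\mu_k^{(j)}$, found in \cite{BZ}, through the
higher order infinitesimal cumulants of \cite{F}.
\end{remark}

\begin{example}
Let $A/N$ be a GUE matrix whose entries have variance $1/N$. Then
$f_N(x)=\exp(N\sum_ix_i^2/2)$, so $W_N=z+\frac1z$ and $\eta_N=0$. Up to
$O(N^{-4})$, formula \eqref{eq:key} returns the classical values
$\frac1N\E X_4=2+N^{-2}$ and $\frac1N\E X_6=5+10N^{-2}$. The assumption of Theorem
\ref{th:high} on $f_N$ holds here with $\Psi_j=0$ for all $j\ge1$. Hence its
conclusion fails whenever $n\varepsilon\ge2$.
\end{example}

\end{document}
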